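\documentclass[11pt]{amsproc}

\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The tails of $\sigma(n)/n$ and $n/\varphi(n)$ from three moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $A(t)$ and $B(t)$ be the natural densities of the sets
\[
\{n: \sigma(n)/n\ge t\} \qquad\mbox{and}\qquad \{n: n/\varphi(n)\ge t\},
\]
where $\sigma$ is the sum-of-divisors function and $\varphi$ is Euler's
function. Their existence is due to Davenport \cite{Dav} and Schoenberg
\cite{Scho}. With $\gamma$ denoting Euler's constant, put
\[
y:=e^{t\,e^{-\gamma}}.
\]
Work of Erd\H{o}s \cite{Erd} gives $\log B(t)\sim -y$ as $t\to\infty$.
Weingartner showed in \cite{W1} that $\log A(t)$ and $\log B(t)$ are both
$-y(1+O(t^{-2}))$, and in \cite{W2} he found a complete expansion. This note
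gives a short proof of that expansion.

\begin{theorem}[Weingartner]\label{thm1}
There are constants $a_j$ such that, for each $m\ge 2$ and $t\to\infty$,
\[
A(t),\,B(t)=\exp\left\{-y\left(1+\sum_{j=2}^m\frac{a_j}{t^j}
+O_m\left(\frac1{t^{m+1}}\right)\right)\right\}.
\]
The first three are
\[
a_2=-\frac{\pi^2}{6}\,e^{2\gamma},\quad
a_3=\frac{\pi^2}{6}\,e^{3\gamma},\quad
a_4=-\left(\frac{\pi^2}{6}+\frac{37\pi^4}{360}\right)e^{4\gamma}.
\]
\end{theorem}

With one more estimate we also recover the second theorem of \cite{W2}. Write
\[
I(y,s):=\int_e^y\log\left(1+xe^{-s/x}\right)\frac{dx}{\log x}
+\int_y^{y\log y}\log\left(1+x^{-1}e^{s/x}\right)\frac{dx}{\log x}
\]
and $J:=[y\log y-y,\ y\log y+y]$. Let
\[
\Delta:=y\exp\left\{-c\,(\log y)^{3/5}(\log\log y)^{-1/5}\right\},
\]
where $c>0$ is a small enough constant. Under the Riemann hypothesis, take
$\Delta:=\sqrt y\,(\log y)^2$ instead.

\begin{theorem}[Weingartner]\label{thm2}
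As $t\to\infty$,
\[
A(t),\,B(t)=\exp\left\{-y+\min_{s\in J}I(y,s)+O(\Delta)\right\}.
\]
\end{theorem}

As in \cite{W2}, the upper bound comes from a large real moment, whose Euler
product is split at $y$ to produce $I(y,s)$. We prove these steps again, for
both functions at once (Lemma \ref{tail} (i) and Lemma \ref{product}). The
argument is shortened in two places.

First, the lower bound in Theorem \ref{thm1} follows from the values of three
moments by H\"older's inequality. In \cite{W2} it requires the result of
\cite{W1}, a theorem comparing $A$ with $B$, the order of the second derivative
of the logarithm of the moment, and a bound for the gaps between maximizers of
$B(x)x^{s-1}$. Our proof of Theorem \ref{thm1} uses none of these.

Second, one substitution turns $I(y,s)$, after scaling, into a polynomial plus
a small error. Then $a_2$, $a_3$, $a_4$ are found by minimizing a quadratic.
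This replaces the two recursions and the chain of series manipulations in
\cite[Lemmas 5 and 6]{W2}.

Both devices have precedents. Comparing neighboring moments is a standard idea
in large deviations, applied to $|\zeta(1+it)|$ by Granville and Soundararajan
\cite{GS}, and our use of H\"older's inequality is a variant of the
Paley--Zygmund argument. The substitution is the one behind Sommerfeld's
expansion of Fermi--Dirac integrals \cite{Som}. Complete expansions for other
random Euler products were obtained by the saddle-point method in
\cite{LRW,Wu}. Closer to our setting is a preprint of Raghava \cite{Rag}, which
compares certain tails with that of the totient distribution. It too minimizes
over a parameter $|v|\le1$, and it obtains a lower bound with error
$O_N(y/(\log y)^N)$ by exponential tilting. For Theorem \ref{thm1} we need no
random model, change of measure or concentration estimate.

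Apart from the existence of the densities, we quote only the prime number
theorem and Mertens' formula. With $\ell_p:=-\log(1-1/p)$ and
$t=e^\gamma\log y$, they state that
\begin{equation}\label{pnt}
\begin{gathered}
\pi(x)=\operatorname{li}(x)+O(\Delta)\qquad(2\le x\le y\log y),\\
\sum_{p\le y}\log p=y+O(\Delta),\qquad
\sum_{p\le y}\ell_p=\log t+O\left(\frac{\Delta}{y\log y}\right).
\end{gathered}
\end{equation}
See \cite[Ch.~12]{Ivic} and \cite{Vin}, and \cite{Schf} for the conditional
form. The classical error term $y\exp(-c\sqrt{\log y})$ would be enough for
Theorem \ref{thm1}.

From now on $t$ is large, and we write
\[
\eps:=\frac1{\log y}=\frac{e^\gamma}{t},\qquad s=y(\log y+v),
\]
so that $s\in J$ means $|v|\le 1$. Implied constants may depend on the orders
$k$ and $m$ of the expansions.

\section{Bounds for the tail in terms of moments}

Let $f(n)$ be either $\sigma(n)/n$ or $n/\varphi(n)$, and let $F(t)$ be $A(t)$
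or $B(t)$ accordingly. In both cases $f$ is multiplicative, $f(p^\nu)$ is
nondecreasing in $\nu$, and
\begin{equation}\label{local}
(1-p^{-\nu-1})\,e^{\ell_p}\le f(p^\nu)\le e^{\ell_p}\qquad(\nu\ge0).
\end{equation}
For $s\ge0$ we therefore have $f(n)^s=\sum_{d|n}\beta(d)$ with $\beta$
multiplicative and nonnegative. Hence $f(n)^s$ has the mean value
$\sum_d\beta(d)/d$, which equals
\[
W(s):=\prod_pW_p(s),\qquad
W_p(s):=\left(1-\frac1p\right)\sum_{\nu\ge0}\frac{f(p^\nu)^s}{p^\nu}.
\]
The product converges because
\begin{equation}\label{large}
1\le W_p(s)\le 1+(e^{s\ell_p}-1)/p.
\end{equation}
Put $\Phi(s):=\log W(s)-s\log t$.

\begin{lemma}\label{tail}
\begin{enumerate}
\item[(i)] If $s\ge0$, then $\log F(t)\le\Phi(s)$.
\item[(ii)] If $0<h\le s$ and $\Phi(s)\ge\Phi(s-h)+1$, then
\[
\log F(t)\ge\Phi(s)-1-\frac sh\,\bigl(\Phi(s+h)-\Phi(s)+1\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
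Let $X=f(n)/t$, and let $\chi$ be the indicator of $X\ge1$. The mean values of
$\chi$ and $X^s$ are $F(t)$ and $e^{\Phi(s)}$, so (i) follows from
$\chi\le X^s$.

For (ii), average the inequality $X^s-X^{s-h}\le\chi X^s$ over $n\le N$, apply
H\"older's inequality on the right, and let $N\to\infty$. This gives
\[
e^{\Phi(s)}-e^{\Phi(s-h)}\le
F(t)^{h/(s+h)}\left(e^{\Phi(s+h)}\right)^{s/(s+h)}.
\]
The left side is at least $(1-e^{-1})e^{\Phi(s)}>e^{\Phi(s)-1}$. Now take
logarithms.
\end{proof}

\section{The evaluation of $W(s)$}

Let $s\in J$ and
\[
u=u(x):=\log x-s/x .
\]
This function is increasing, and $u(y)=-v$. We have
\[
I(y,s)=\int_e^{y\log y}g(x)\,\frac{dx}{\log x},\qquad
g(x):=\begin{cases}\log(1+e^{u})&(x\le y),\\
\log(1+e^{-u})&(x>y).\end{cases}
\]
The function $g$ is monotonic on each side of $y$, and $0\le g\ll e^{-|u|}$
since $|v|\le1$.

\begin{lemma}\label{product}
Uniformly for $s\in J$, we have $\Phi(s)=-y+I(y,s)+O(\Delta)$.
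\end{lemma}

\begin{proof}
The factor $W_p(s)$ is the average of $f(p^\nu)^s$ with weights
$(1-1/p)p^{-\nu}$. The exponents with $p^{\nu+1}>s$ have total weight at least
$1/s$, and by \eqref{local} they satisfy
$f(p^\nu)^s\ge(1-1/s)^se^{s\ell_p}\ge e^{s\ell_p}/4$. Thus, for every $p$,
\begin{equation}\label{small}
e^{s\ell_p}/(4s)\le W_p(s)\le e^{s\ell_p}.
\end{equation}
For $p\le\sqrt s$ it follows that
\[
\log W_p(s)=s\ell_p-\log p+g(p)+O(\log s).
\]
For $\sqrt s<p\le y\log y$ we use $\log f(p^\nu)=1/p+O(p^{-2})$ for $\nu\ge1$,
and $1/p\ll s/p^2$, to get
\[
\log W_p(s)=\log\left(1+p^{-1}e^{s/p}\right)+O(s/p^2).
\]
The main term is $g(p)$ if $p>y$. If $p\le y$ it is $s/p-\log p+g(p)$, and
$s/p=s\ell_p+O(s/p^2)$. For $p>y\log y$, \eqref{large} gives
$\log W_p(s)\ll s/p^2$. Adding the three ranges, we obtain
\[
\log W(s)=s\sum_{p\le y}\ell_p-\sum_{p\le y}\log p
+\sum_{p\le y\log y}g(p)+O(\sqrt s).
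\]
By \eqref{pnt}, the first two terms together are $s\log t-y+O(\Delta)$. Since
$g$ and its total variation are $O(1)$, partial summation and \eqref{pnt} show
that the last sum is $I(y,s)+O(\Delta)$.
\end{proof}

\begin{lemma}\label{poly}
Let $k\ge3$. Uniformly for $|v|\le1$,
\[
I(y,s)=y\eps^2\left(P(\eps,v)+O(\eps^k)\right),
\]
where
\begin{equation}\label{P}
P(\eps,v)=\frac{\pi^2}{6}\,(1-\eps+\eps^2+\eps v)+\frac{7\pi^4}{60}\,\eps^2
+\frac{v^2}{2}+\eps\,Q(\eps,v)
\end{equation}
and $Q$ is a polynomial, depending only on $k$, with no terms of degree less
than $2$.
\end{lemma}

\begin{proof}
Outside $[y/2,2y]$ we have $|u|\ge\frac12\log y-O(1)$, so this part of the
integral is $O(\sqrt y)$. On $[y/2,2y]$ we take $u$ as the variable of
integration. Put $\xi=x/y$, $a=\eps v$ and $w=\eps u$. The definition of $u$
becomes
\begin{equation}\label{xi}
w=1+\eps\log\xi-\frac{1+a}{\xi},
\end{equation}
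and $dx/du=x^2/(x+s)$ gives
\[
\frac{dx}{\log x}=y\eps^2H\,du,\qquad
H:=\frac{\xi^2}{(1+a+\eps\xi)(1+\eps\log\xi)}.
\]
By the implicit function theorem at $\xi=1$, equation \eqref{xi} makes $\xi$,
and hence $H$, an analytic function of $(\eps,a,w)$ near the origin. Let $T$ be
the Taylor polynomial of $H$ of degree $k-1$, evaluated at
$(\eps,\eps v,\eps u)$. Then
\[
H=T+O\left(\eps^k(1+|u|)^k\right)\qquad(1/2\le\xi\le2).
\]
This is Taylor's theorem when $|\eps u|$ is below a small constant, and
otherwise it holds because $H$ and $T$ are bounded.

Since $g\ll e^{-|u|}$, we may replace $H$ by $T$ and then integrate over all
real $u$, at a cost of $O(y\eps^{k+2})$. This proves the asymptotic formula
with
\begin{align*}
P(\eps,v)&:=\int_{-\infty}^{-v}\log(1+e^u)\,T\,du
+\int_{-v}^\infty\log(1+e^{-u})\,T\,du\\
&\phantom{:}=\int_{-\infty}^\infty\log(1+e^{-|u|})\,T\,du+\int_0^{-v}u\,T\,du .
\end{align*}
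The second line, which uses $\log(1+e^u)-\log(1+e^{-u})=u$, shows that $P$ is a
polynomial.

To find its first terms, solve \eqref{xi} in two cases. If $a=w=0$ then
$\xi=1$, and if $\eps=0$ then $\xi=(1+a)/(1-w)$. Thus
\[
H(\eps,0,0)=\frac1{1+\eps},\qquad H(0,a,w)=\frac{1+a}{(1-w)^2},
\]
and so
\[
T=1-\eps+\eps^2+\eps v+3\eps^2u^2+\cdots .
\]
Each omitted term is divisible by $\eps$, and it is either odd in $u$ or of
degree at least $3$ in $(\eps,v)$. Now \eqref{P} follows from
\[
\int_{-\infty}^\infty u^{j}\log(1+e^{-|u|})\,du
=2\,j!\sum_{n\ge1}\frac{(-1)^{n-1}}{n^{j+2}}
=\begin{cases}\pi^2/6&(j=0),\\ 7\pi^4/180&(j=2),\end{cases}
\]
and the vanishing of this integral for odd $j$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Take $k=2m+1$ in Lemma \ref{poly}. By \eqref{P} and the implicit function
theorem, the equation $\partial P/\partial v=0$ has a solution
$v_0(\eps)=-\pi^2\eps/6+O(\eps^2)$ that is analytic at $\eps=0$. Hence
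$\mu(\eps):=P(\eps,v_0(\eps))$ is analytic at $0$. Since
$\frac7{60}-\frac1{72}=\frac{37}{360}$, we have
\begin{equation}\label{mu}
\mu(\eps)=\frac{\pi^2}{6}-\frac{\pi^2}{6}\,\eps
+\left(\frac{\pi^2}{6}+\frac{37\pi^4}{360}\right)\eps^2+O(\eps^3).
\end{equation}

Let $r=y(\log y+v_0(\eps))$ and $h=y\eps^m$. As
$\partial^2P/\partial v^2=1+O(\eps)$ for $|v|\le1$, Lemmas \ref{product} and
\ref{poly} give
\[
\Phi(r+jh)=-y+y\eps^2\mu(\eps)
+\left(\frac{j^2}{2}+O(\eps)\right)y\eps^{2m+2}\qquad(j=0,1,2).
\]
Since $y\eps^{2m+2}\to\infty$, both parts of Lemma \ref{tail} apply with
$s=r+h$. Here $s/h\ll\eps^{-m-1}$, so they yield
\[
\log F(t)=-y+y\eps^2\mu(\eps)+O(y\eps^{m+1}).
\]
Expanding $\mu$ and putting $\eps=e^\gamma/t$ proves the theorem, with $a_2$,
$a_3$, $a_4$ given by \eqref{mu}. The $a_j$ do not depend on $m$, because
asymptotic expansions are unique. \qed

\section{Proof of Theorem \ref{thm2}}

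To use a smaller step $h$ we need the following bound.

\begin{lemma}\label{second}
For $s\in J$ we have $0\le\Phi''(s)\ll1/y$.
\end{lemma}

\begin{proof}
The product $W(s)$ converges locally uniformly for complex $s$, so
$\Phi''=\sum_p(\log W_p)''$. The term $(\log W_p)''(s)$ is the variance of the
numbers $d_\nu:=\ell_p-\log f(p^\nu)\in[0,\ell_p]$ with respect to the weights
\[
\omega_\nu:=\frac{(1-1/p)\,p^{-\nu}f(p^\nu)^s}{W_p(s)}
\le 4s\,(1-1/p)\,p^{-\nu}e^{-sd_\nu},
\]
where we used \eqref{small}. It therefore lies between $0$ and
$\sum_\nu\omega_\nu d_\nu^2\le\ell_p^2\ll p^{-2}$. Moreover $d_\nu<1$, and the
$\nu$ with $d_\nu>3(\log s)/s$ have total weight at most $4/s^2$. Thus
\[
\sum_\nu\omega_\nu d_\nu^2\le\frac{9(\log s)^2+4}{s^2}\ll y^{-2}.
\]
Summing $\min(p^{-2},y^{-2})$ over $p$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $h=\sqrt y$. By Lemmas \ref{product} and \ref{poly},
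\[
\Phi(y\log y\pm y/2)-\Phi(y\log y)\sim y\eps^2/8 .
\]
By the mean value theorem, $\Phi'$ takes values $(\pm\frac14+o(1))\eps^2$ in
the range $|v|\le1/2$. Hence $\Phi'(r)=1/h$ for some $r$ in that range. Lemma
\ref{second} then gives $1/h\le\Phi'\ll1/h$ on $[r,r+2h]\subset J$. Applying
Lemma \ref{tail} (ii) with $s=r+h$, together with Lemma \ref{tail} (i), we get
\[
\Phi(r+h)-O(\sqrt y\,\log y)\le\log F(t)\le\min_{s\in J}\Phi(s)\le\Phi(r+h).
\]
So $\log F(t)=\min_{s\in J}\Phi(s)+O(\sqrt y\,\log y)$, and Lemma \ref{product}
gives the theorem for either choice of $\Delta$.
\end{proof}

\end{document}
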